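\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ov}{\mathcal{O}}

\begin{document}

\title[Central convex cross-sections: a short proof]{Hypersurfaces with central convex cross-sections:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 53A07, 53A15}
\keywords{Quadrics, ovaloids, central symmetry, support function}

\begin{abstract}
Gur proved that a complete, connected hypersurface of $\R^{n}$, $n \geq 4$, is a quadric or a cylinder, provided that
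\begin{itemize}
\item at least one of its transverse cross-sections is an ovaloid, and
\item all cross-sections of this kind are centrally symmetric.
\end{itemize}
We give a short, elementary proof. The support function of the cross-sections satisfies a first-order equation, and the local classification is read off from the odd and even parts of that equation.
\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Introduction and Main Theorem}

An \emph{ovaloid} is a compact, connected, smoothly embedded hypersurface of a euclidean space whose second fundamental form is definite. It is \emph{central} if some point reflection carries it to itself. By a \emph{quadric} we mean a connected component of the zero set of a polynomial of degree two. Quadrics and cylinders over central ovaloids have no ovaloid cross-sections other than central ones. This paper concerns the converse, which we state in the terminology of \cite{Gur}. Throughout, $M$ is a smooth $(n-1)$-manifold without boundary and $F \colon M \to \R^{n}$ is a smooth immersion. It is \emph{complete} if the induced metric on $M$ is complete.

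\begin{definition}[cross-cut]
Let $\Pi$ be a hyperplane transversal to $F$. The compact connected components of $F^{-1}(\Pi)$ are called \emph{cross-cuts}.
\end{definition}

\begin{definition}[\emph{cop}] \label{D:cop}
The immersion $F$ has the \emph{central ovaloid property} (\emph{cop}) when
\begin{enumerate}
\item it maps some cross-cut onto an ovaloid, and
\item each ovaloid that is the image of a cross-cut is central.
\end{enumerate}
\end{definition}

\begin{theorem}
If $n \geq 4$, $M$ is connected, and $F \colon M \to \R^{n}$ is a complete immersion with cop, then $F$ embeds $M$ onto a cylinder over a central ovaloid or onto a quadric.
\end{theorem}

This is the main theorem of \cite{Gur}, except that we do not assume $F$ proper and we record that $F$ is an embedding. It does not matter whether transversality is required along all of $F^{-1}(\Pi)$ or only along the cross-cut: we use (1) only with transversality along the cross-cut, and (2) only for hyperplanes that are transversal everywhere.

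\subsection{Historical Background}

For positively curved surfaces the question goes back to 1918.

\begin{proposition*}[Blaschke \cite{Bl}]
A smooth convex surface in $\R^{3}$ is a quadric if the small loops cut from it by planes close to its tangent planes are all central.
\end{proposition*}

A negatively curved surface has no such small loops. Solomon overcame this, first for surfaces of revolution \cite{So09} and then in general.

\begin{proposition*}[Solomon \cite{So12}]
If a complete, connected $C^{2}$ surface in $\R^{3}$ has a transverse plane oval, and all its transverse plane ovals are central, then it is a cylinder or a quadric.
\end{proposition*}

Gur \cite{Gur} carried Solomon's method to $n \geq 4$, and his is the only earlier proof of the Main Theorem that we know. It derives two third-order equations for a support function on the sphere, and analyzes them with Harnack's inequality and spherical harmonics. It then shows, by two separate geometric arguments, that the centers of parallel sections are collinear, and quotes \cite{So09} for the rotational case. For related local results on convex bodies with central sections, see \cite{JMM}. None of these results is used below.

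\subsection{Overview of the proof}

Write points of $\R^{n}$ as $(x,z) \in \R^{n-1} \times \R$. Near a horizontal ovaloid cross-section the hypersurface is a tube. Cut the tube with the hyperplane $z = t + p \cdot x$, project to $\R^{n-1}$, and let $H(u,t,p)$ be the support function of the result. Pivoting the hyperplane about a point of the tube shows that
\[
\nabla_{p} H = H_{t} \, \nabla_{u} H .
\]
Central symmetry means that $H = h + c \cdot u$, where $h$ is even in $u$ and $c(t,p)$ is the center. Three short steps follow.
\begin{itemize}
\item The odd part of the equation shows that parallel sections are homothetic (Proposition \ref{P:split}, Splitting lemma).
\item The even part shows that $c_{tt} = 0$ (Proposition \ref{P:axis}, Axis lemma).
\item The odd part, used again, shows that the tube is cylindrical or quadric (Proposition \ref{P:local}, Local version).
\end{itemize}
Finally we continue the local inverse of $F$ over the whole cylinder or quadric.

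The idea of tilting the sections of a tube, the three intermediate statements with their names, and the continuation in the height are due to Solomon \cite{So12} and Gur \cite{Gur}. At $p = 0$, the odd part of our equation is an integrated form of the vanishing of their ``symmetry obstruction''. The equation itself is a support function version of Darboux's identity $x_{p} = x \, x_{t}$ for the point where a plane curve meets the line $z = t + px$; see \cite[Lemma 4.2.1]{PP}. The simplification comes from keeping the equation in first-order form, for all small $p$, and using both of its parts.

\section{Ovaloids and Support Functions}

This section recalls the convex geometry we need and proves one lemma on homogeneous functions. Here $d \geq 2$, and $\nabla$ is the euclidean gradient in $u \in \R^{d} \setminus \{0\}$.

\subsection{The Support Function}

By Hadamard's theorem \cite[p.~41]{KN}, an ovaloid $\Ov \subseteq \R^{d}$ bounds a convex body, and its Gauss map is a diffeomorphism onto $\mathbb{S}^{d-1}$. The \emph{support function} $H(u) = \max_{x \in \Ov} u \cdot x$ determines $\Ov$ \cite[\S 1.7]{Sch}. The maximum is attained at the point $X(u)$ with outer normal $u/|u|$. Hence $H = u \cdot X$ is smooth, and since $u \cdot dX = 0$,
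\begin{equation} \label{E:grad}
\nabla H(u) = X(u) \in \Ov .
\end{equation}

For $r > 0$, the ovaloid $c + r\Ov$ has support function $c \cdot u + rH$. The ovaloid $\Ov$ is central with center $c$ exactly when the odd part of $H$ is the linear function $c \cdot u$. The even part $h$ is then positive. If moreover $h^{2}$ is a quadratic form, then $h = |Bu|$ for a positive definite symmetric matrix $B$, and $\Ov$ is the ellipsoid $c + B\,\mathbb{S}^{d-1}$.

\subsection{Gradients Parallel to a Linear Field}

\begin{lemma} \label{L:linear}
Let $h$ be smooth, positive, and positively homogeneous of degree one on $\R^{d} \setminus \{0\}$. If $g(u) \nabla h(u) = Au$ for a function $g$ and a constant matrix $A$, then $g/h$ is constant.
\end{lemma}

\begin{proof}
The level set $\Sigma = \{h = 1\}$ is a radial graph over $\mathbb{S}^{d-1}$, and the $1$-form $\omega = Au \cdot du = g \, dh$ vanishes on its tangent vectors. Let $D$ be the region enclosed by $\Sigma$ in the $(u_{i},u_{j})$ coordinate plane. Green's theorem gives
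\[
0 = \int_{\partial D} \omega = (A_{ji} - A_{ij}) \operatorname{area}(D).
\]
So $A$ is symmetric, and $d(u \cdot Au) = 2\omega$. Therefore $u \cdot Au$ equals a constant $\lambda$ on the connected set $\Sigma$, and $u \cdot Au = \lambda h^{2}$ everywhere by homogeneity. On the other hand, $u \cdot Au = gh$ by Euler's identity $u \cdot \nabla h = h$.
\end{proof}

\section{Tubular Neighborhood}

Here we check that the sections near a given ovaloid form a smooth family of central ovaloids. Let $\Pi_{t,p}$ be the hyperplane $z = t + p \cdot x$, where $t \in \R$ and $p \in \R^{n-1}$.

\begin{lemma}[Nearby sections] \label{L:tube}
Let $F$ have cop. Suppose that $F$ maps a compact set $\Gamma \subseteq M$ bijectively onto an ovaloid in $\Pi_{0,0}$, and is transversal to $\Pi_{0,0}$ along $\Gamma$. Then $F$ embeds an open neighborhood $U$ of $\Gamma$ such that, for some $\delta > 0$, the sets
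\[
\Ov(t,p) = \{ x \in \R^{n-1} \colon (x,\, t + p \cdot x) \in F(U) \}, \qquad |t|, |p| < \delta,
\]
are central ovaloids. Their support functions $H(u,t,p)$ are jointly smooth for $u \neq 0$.
\end{lemma}

\begin{proof}
Near $\Gamma$, the set $F^{-1}(\Pi_{0,0})$ is a smooth $(n-2)$-manifold, in which $\Gamma$ is open by invariance of domain. An immersion that is injective on a compact set embeds a neighborhood of it. With $f = z \circ F$, the flow of $\operatorname{grad} f/|\operatorname{grad} f|^{2}$ identifies a smaller neighborhood $U$ with $\Gamma \times (-\epsilon,\epsilon)$ in such a way that
\[
F(y,z) = (\xi(y,z), z), \qquad \text{with $\xi$ and $\xi_{z}$ bounded.}
\]
For small $(t,p)$, the function $z \mapsto z - t - p \cdot \xi(y,z)$ has positive derivative and changes sign on $(-\epsilon,\epsilon)$. Its unique zero $\zeta(y,t,p)$ is smooth. Thus $U \cap F^{-1}(\Pi_{t,p})$ is a graph over $\Gamma$. Being compact, connected, and open in $F^{-1}(\Pi_{t,p})$, it is a component of that set.

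The map $y \mapsto \xi(y,\zeta(y,t,p))$ parameterizes $\Ov(t,p)$. At $(t,p) = (0,0)$ it is an embedding with definite second fundamental form. This condition is $C^{2}$-open, so $\Ov(t,p)$ is an ovaloid for small $(t,p)$. By the inverse function theorem, the inverse Gauss maps, and hence $H$, are smooth in all variables.

Fix $p$. By Sard's theorem for $(z - p \cdot x) \circ F$, the hyperplane $\Pi_{t,p}$ is transversal to $F$ for almost every $t$. For these $t$, the ovaloid $\Ov(t,p)$ is an affine copy of the image of a cross-cut, so it is central by \emph{cop}. That is, the odd part of $H(\cdot,t,p)$ is linear. By continuity the same holds for the remaining $t$.
\end{proof}

\section{Proof of Main Theorem}

We first classify the tube and then pass to all of $M$. Up to and including Proposition \ref{P:local}, we keep the hypotheses and notation of Lemma \ref{L:tube}. A subscript $t$ denotes a partial derivative, and $\nabla$ and $\nabla_{p}$ are the gradients in $u$ and in $p$.

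\subsection{The partial differential equation}

The following identity does not depend on central symmetry.

\begin{proposition} \label{P:pde}
The support function satisfies $\nabla_{p} H = H_{t} \, \nabla H$.
\end{proposition}

\begin{proof}
Fix $(u,t,p)$ and let $x = \nabla H(u,t,p)$. By \eqref{E:grad}, $x \in \Ov(t,p)$ and $H(u,t,p) = u \cdot x$. For small $q \in \R^{n-1}$, the hyperplane $\Pi_{t - q \cdot x,\, p + q}$ still passes through the point $(x,\, t + p \cdot x) \in F(U)$. Hence $x \in \Ov(t - q \cdot x,\, p + q)$, and
\[
H(u,\, t - q \cdot x,\, p + q) \geq u \cdot x,
\]
with equality at $q = 0$. The $q$-gradient of the left side therefore vanishes at $q = 0$, which says that $\nabla_{p} H - H_{t} \, x = 0$.
\end{proof}

Now write $H = h(u,t,p) + c(t,p) \cdot u$, with $h$ positive and even in $u$. Both $h$ and $c$ are smooth, and Proposition \ref{P:pde} reads
\[
\nabla_{p} h + \nabla_{p}(c \cdot u) = (h_{t} + c_{t} \cdot u)(\nabla h + c).
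\]
As functions of $u$, $h_{t}$ and $\nabla_{p} h$ are even and $\nabla h$ is odd. So the odd and even parts of this equation are
\begin{align}
h_{t} \nabla h &= \nabla_{p}(c \cdot u) - (c_{t} \cdot u)\, c =: A(t,p)\, u, \label{E:odd} \\
\nabla_{p} h &= h_{t} \, c + (c_{t} \cdot u) \nabla h. \label{E:even}
\end{align}
The middle expression in \eqref{E:odd} is linear in $u$, and $A(t,p)$ denotes its matrix.

\subsection{Splitting}

The odd equation makes parallel sections homothetic.

\begin{proposition}[Splitting lemma] \label{P:split}
The function $\lambda = h_{t}/h$ depends only on $(t,p)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:linear} to \eqref{E:odd} for each fixed $(t,p)$.
\end{proof}

\subsection{The central curve}

The even equation puts their centers on a line.

\begin{proposition}[Axis lemma] \label{P:axis}
We have $c_{tt} = 0$ for all $|t|, |p| < \delta$.
\end{proposition}

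\begin{proof}
Put $w = \log h$, so that $w_{t} = \lambda$ and $\nabla w_{t} = 0$. Dividing \eqref{E:even} by $h$ gives $\nabla_{p} w = \lambda c + (c_{t} \cdot u) \nabla w$. Differentiate in $t$:
\[
\nabla_{p} \lambda - (\lambda c)_{t} = (c_{tt} \cdot u) \nabla w .
\]
The left side does not depend on $u$, and the right side vanishes at any $u \neq 0$ orthogonal to $c_{tt}$. So both sides vanish for all $u$. Since $u \cdot \nabla w = 1$, it follows that $c_{tt} \cdot u = 0$ for all $u$.
\end{proof}

\subsection{Main theorem}

\begin{proposition}[Local version] \label{P:local}
Under the hypotheses of Lemma \ref{L:tube}, $F$ embeds an open neighborhood of $\Gamma$ onto a tube
\[
\bigl\{ \bigl( c(z) + \sqrt{P(z)}\, y,\ z \bigr) \colon y \in \Ov,\ |z| < \delta \bigr\}.
\]
Here $c$ is affine, $P$ is a polynomial of degree at most two, positive on $(-\delta,\delta)$, and $\Ov$ is a central ovaloid with center $0$. Either $P \equiv 1$ or $\Ov$ is an ellipsoid.
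\end{proposition}

\begin{proof}
Let $c(z) = c(z,0)$ and $\Ov = \Ov(0,0) - c(0)$, so that $\Ov$ has support function $h_{0} = h(\cdot,0,0)$. Integrating $h_{t} = \lambda h$ gives
\[
h(u,t,0)^{2} = P(t)\, h_{0}(u)^{2}
\]
for a smooth positive function $P$ with $P(0) = 1$. Thus $F(U) \cap \{|z| < \delta\}$ is the displayed tube. By Proposition \ref{P:axis}, $c(t,p)$ is affine in $t$ for every $p$. Hence so is $A(t,p)$, by its definition. The inner product of \eqref{E:odd} with $2u$, at $p = 0$, is
\[
P'(t)\, h_{0}(u)^{2} = 2\, u \cdot A(t,0)\, u .
\]
Fixing $u$, we see that $P'$ is affine. If $P \not\equiv 1$, then fixing $t$ with $P'(t) \neq 0$ shows that $h_{0}^{2}$ is a quadratic form, so $\Ov$ is an ellipsoid.
\end{proof}

For the global statement, call a continuous map $G \colon E \to M$ a \emph{lift} of $E \subseteq \R^{n}$ if $F \circ G = \mathrm{id}_{E}$. An immersion has smooth local left inverses, and this has two consequences. First, two lifts of a connected set that agree at one point agree everywhere. Second, a lift of a smooth hypersurface $E$ is smooth, so it is a local isometry and $dF(T_{G(q)}M) = T_{q}E$.

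\begin{theorem}
If $n \geq 4$, $M$ is connected, and $F \colon M \to \R^{n}$ is a complete immersion with cop, then $F$ embeds $M$ onto a cylinder over a central ovaloid or onto a quadric.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a cross-cut whose image is an ovaloid. Then $F \colon \Gamma \to F(\Gamma)$ is a local diffeomorphism of compact connected manifolds, hence a covering. It is bijective because $F(\Gamma) \cong \mathbb{S}^{n-2}$ is simply connected. Affine isomorphisms preserve \emph{cop} and completeness. So we may assume that Proposition \ref{P:local} applies to $\Gamma$, that $c \equiv 0$, and that either $P \equiv 1$ or $\Ov$ is the unit sphere.

Let $J$ be the component of $\{P > 0\}$ containing $0$, and let $\bar{J}$ be its closure in $\R$. For $y \in \Ov$, $z \in \bar{J}$, and $I \subseteq \bar{J}$, put
\[
r(z) = \sqrt{P(z)}, \qquad \phi(y,z) = (r(z) y,\, z), \qquad S_{I} = \phi(\Ov \times I).
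\]
We will show that $F$ embeds $M$ onto the closed set $S = S_{\bar{J}}$. By Proposition \ref{P:local} and the uniqueness of lifts, there is a largest open interval $(a,b) \subseteq J$ containing $0$ such that $(F|_{\Gamma})^{-1}$ extends to a lift $G$ of $S_{(a,b)}$.

\smallskip
\textbf{Step 1: $G$ extends to the closure of $S_{(a,b)}$.}
Suppose $b < \infty$. For $z, z'$ in a short interval $(b - \eta, b)$, on which $r$ is monotone, join $\phi(y,z)$ to $\phi(y',z)$ horizontally and continue along $\phi(y',\cdot)$ to $\phi(y',z')$. Since $G$ preserves lengths,
\[
\dist_{M} \bigl( G\phi(y,z),\, G\phi(y',z') \bigr) \leq r(z) \dist_{\Ov}(y,y') + R\, |r(z) - r(z')| + |z - z'|,
\]
where $R = \max_{\Ov} |y|$. The right side tends to $0$ when $\phi(y,z)$ and $\phi(y',z')$ tend to the same point of $S_{\{b\}}$, because either $r(b) = 0$ or $y$ and $y'$ have the same limit. By completeness, $G$ has a limit at every point of $S_{\{b\}}$. The same holds at $a$ if $a$ is finite. So $G$ extends to a lift of the closure, and
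\begin{equation} \label{E:tangent}
q \mapsto dF(T_{G(q)}M) \text{ is continuous on } \overline{S_{(a,b)}} \text{ and equals } T_{q}S \text{ on } S_{(a,b)}.
\end{equation}

\textbf{Step 2: $(a,b) = J$.}
Suppose $b \in J$. Then $F$ maps the compact set $\Gamma' = G(S_{\{b\}})$ bijectively onto the ovaloid $S_{\{b\}}$. The smooth hypersurface $S_{J}$ has no horizontal tangent hyperplane, so by \eqref{E:tangent}, $F$ is transversal to $\{z = b\}$ along $\Gamma'$. By Proposition \ref{P:local}, translated to height $b$, $F$ embeds an open neighborhood $U'$ of $\Gamma'$ onto a tube whose section at height $z$ has support function
\[
\tilde{c}(z) \cdot u + \tilde{P}(z)^{1/2}\, \tilde{h}_{0}(u),
\]
with $\tilde{c}$ and $\tilde{P}$ polynomial. For $z$ slightly less than $b$, compactness gives $G(S_{\{z\}}) \subseteq U'$. The section at height $z$ then contains $S_{\{z\}}$, and so equals it, both being closed connected manifolds of the same dimension. Comparing the odd and even parts of their support functions gives
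\[
\tilde{c}(z) = 0, \qquad \tilde{P}(z)\, \tilde{h}_{0}(u)^{2} = P(z)\, h_{0}(u)^{2},
\]
where $h_{0}$ is the support function of $\Ov$. These identities are polynomial in $z$, so they hold for all $z$. Hence $F(U') = S_{I}$ for an open interval $I \subseteq J$ containing $b$. By uniqueness, the lift $(F|_{U'})^{-1}$ agrees with $G$ on $S_{I \cap (a,b)}$, so it extends $G$ beyond height $b$. This contradicts maximality. Thus $b \notin J$, and likewise $a \notin J$. By Step 1, $G$ is now a lift of all of $S$.

\smallskip
\textbf{Step 3: $S$ is smooth and $G$ is onto.}
If $P \equiv 1$, then $S$ is the cylinder $\Ov \times \R$. Otherwise
\[
S = \{ (x,z) \colon |x|^{2} = P(z),\ z \in \bar{J} \}.
\]
If $P$ had a double root, $S$ would be one half of a round cone. Its tangent hyperplanes would have no limit at the vertex, contrary to \eqref{E:tangent}. So all real roots of $P$ are simple, $\{|x|^{2} = P(z)\}$ is a smooth hypersurface, and $S$ is one of its components, that is, a quadric.

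In both cases $G \colon S \to M$ is a local diffeomorphism, so its image is open. The image is also closed: if $G(q_{k}) \to m$, then $q_{k} \to F(m) \in S$, and so $m = G(F(m))$. Since $M$ is connected, $G$ is onto, and $F = G^{-1}$ is a diffeomorphism of $M$ onto $S$.
\end{proof}

\begin{remark}
The hypothesis $n \geq 4$ served only to make $F$ injective on the first cross-cut. When that injectivity is assumed, the proof applies unchanged to $n = 3$ and gives the theorem of \cite{So12} for smooth surfaces.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bl}
W. Blaschke, \emph{\"Uber affine Geometrie XXII: Bestimmung der Fl\"achen mit zentrischen ebenen Schnitten}, Leipziger Berichte \textbf{70} (1918), 336--337.

\bibitem{Gur}
M. A. Gur, \emph{Hypersurfaces with central convex cross-sections}, arXiv:1605.02862 (2016).

\bibitem{JMM}
J. Jer\'onimo-Castro, L. Montejano, and E. Morales-Amaya, \emph{Flat grazes of convex bodies and local characterization of quadrics}, arXiv:2503.00212 (2025).

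\bibitem{KN}
S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry, Vol. II}, Interscience, New York, 1969.

\bibitem{PP}
J. V. Pereira and L. Pirio, \emph{An invitation to web geometry}, arXiv:1107.0595 (2011).

\bibitem{Sch}
R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{So09}
B. Solomon, \emph{Central cross-sections make surfaces of revolution quadric}, Amer. Math. Monthly \textbf{116} (2009), 351--355.

\bibitem{So12}
B. Solomon, \emph{Surfaces with central convex cross-sections}, Comment. Math. Helv. \textbf{87} (2012), 243--270.

\end{thebibliography}

\end{document}
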